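\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{df}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Embedding families of plane domains]{Proper Holomorphic Embeddings of Arbitrary Continuous Families of Finitely Connected Plane Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every continuous family of finitely connected domains $\Omega_r\subset\C$, over any metrizable parameter space, admits a continuous family of proper holomorphic embeddings $\Omega_r\hookrightarrow\C^2$. The complementary components may be points, they may merge or split, and their number need not be locally bounded. The corresponding statement for domains in $\PP^1$ is shown to be false for every connectivity $n\ge3$. The main tools are a Carleman--type theorem for vector fields and an Anders\'en--Lempert procedure over metrizable spaces.
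\end{abstract}

\maketitle

\section{Introduction}

Whether every open Riemann surface embeds properly holomorphically into $\C^2$ is an old open problem. For finitely connected plane domains the answer is affirmative. This is due to Globevnik--Stens\o nes \cite{GS} when there are no isolated boundary points, and to Wold \cite{W1} in general; for certain infinitely connected domains see Forstneri\v c--Wold \cite{FW1}.

Di Salvo--Ritter--Wold \cite{DRW} showed that such embeddings can depend continuously on the domain in the following situation: the domains are complements in $\PP^1$ of $n$ disjoint horizontal slits of positive length, $n$ is fixed, and the endpoints and lengths range over a compact product of discs and intervals. Since then, following Forstneri\v c \cite{F2}, families of complex structures on arbitrary open surfaces have been studied. Drinovec Drnov\v sek--Kali\v snik \cite{DK} obtained continuous families of proper holomorphic maps to $\C^2$ over metrizable spaces, and Alarc\'on--Forstneri\v c \cite{AF} obtained proper immersions over compact Euclidean neighborhood retracts. These constructions do not give injectivity, and to our knowledge the theorem of \cite{DRW} has remained the strongest one for families of proper embeddings into $\C^2$. Here we treat all continuous families of finitely connected domains in $\C$.

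\begin{df}
Let $B$ be a metrizable space. A family of domains (nonempty connected open sets) $\Omega_r\subset\PP^1$, $r\in B$, is \emph{continuous} if
\begin{enumerate}[label=(\alph*)]
\item the set $\Omega:=\bigcup_r\{r\}\times\Omega_r$ is open in $B\times\PP^1$, and
\item for every open $O\subset\PP^1$ the set $\{r: O\cap\partial\Omega_r\ne\emptyset\}$ is open in $B$.
\end{enumerate}
Boundaries are taken in $\PP^1$. We write $B_n$ for the set of $r$ such that $\PP^1\setminus\Omega_r$ has exactly $n$ components.
\end{df}

This is continuity in the sense of Carath\'eodory's kernel convergence. It holds, for instance, if $\PP^1\setminus\Omega_r$ is continuous in the Hausdorff metric.

\begin{thm}\label{thm:main}
Let $\Omega_r\subset\C$, $r\in B$, be a continuous family of finitely connected domains. Then there is a continuous map $\Xi\colon\Omega\to\C^2$ whose restriction to every fiber $\Omega_r$ is a proper holomorphic embedding. Moreover, for every $n$ the map $(r,z)\mapsto(r,\Xi(r,z))$ is proper from $\Omega\cap(B_n\times\C)$ to $B_n\times\C^2$.
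\end{thm}

The theorem of \cite{DRW} is a special case, since there $0$ lies on the first slit and $z\mapsto 1/z$ moves the family into $\C$. In Theorem \ref{thm:main} the space $B$ need not be compact or finite dimensional, the boundaries are arbitrary, components may shrink to points, and the connectivity may vary. In particular, one may take for $B$ the space of \emph{all} finitely connected domains in $\C$, with the Hausdorff distance between their complements in $\PP^1$. Another consequence concerns all quasiconformal deformations of one domain.

\begin{cor}
Let $X\subset\C$ be a finitely connected domain and let $B$ be the open unit ball of $L^\infty(X)$. There is a continuous map $\Xi\colon B\times X\to\C^2$ such that $\Xi(\mu,\cdot)$ is a proper holomorphic embedding for the complex structure with Beltrami coefficient $\mu$.
\end{cor}

Indeed, extend $\mu$ by zero and let $w^\mu$ be the quasiconformal homeomorphism of $\PP^1$ with coefficient $\mu$ fixing $0,1,\infty$. It depends continuously on $\mu$ by Ahlfors--Bers \cite{AB}, so Theorem \ref{thm:main} applies to the domains $w^\mu(X)$.

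The hypothesis that the domains lie in $\C$ is harmless for a single domain. For families it cannot be dropped, even if properness is given up.

\begin{thm}\label{thm:counter}
For every $n\ge3$ there are a closed $3$--manifold $B$ and a continuous family of domains $\Omega_r\subset\PP^1$, $r\in B$, each of them the complement of $n$ disjoint slits of positive length, which admits no continuous family of injective holomorphic immersions $\Omega_r\to\C^2$.
\end{thm}

As in \cite{W1,DRW}, we place each domain in the graph of a rational function so that its boundary becomes a union of unbounded curves, and we push these curves to infinity by automorphisms. The idea of sliding the curves along themselves is taken from \cite{DRW}. There, the sliding is approximated by the method of Kutzschebauch--Wold \cite{KW}, which modifies the shears one at a time. We approximate instead the generating vector field, on a neighborhood of the curves of uniform width (Section \ref{sec:carleman}). Such approximations can be patched by partitions of unity over any $B$ (Section \ref{sec:AL}). The rational models need not fit together when the connectivity changes. We therefore connect all of them to one nonproper embedding defined over the whole of $B$, and make this embedding proper over $B_1,B_2,\dots$ in turn (Section \ref{sec:main}).

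We do not treat infinite connectivity or positive genus, where the general problem is open for a single surface. Nor does Theorem \ref{thm:main} cover all the families of complex structures of \cite{F2} on a planar surface, since the conformal moduli of those may jump.

\section{The Setup}\label{sec:setup}

All parameter spaces are metrizable. For a set $Y$ in a product $B\times Z$ we denote by $Y_r$ its fiber over $r$, and by $Y|_A$ its part over $A\subset B$. A family of holomorphic maps is \emph{continuous} if it is jointly continuous in the parameter and the variable; for automorphisms we require the same of the inverses. The parameter is often omitted, and compositions and inequalities are then meant fiberwise. We write $\triangle_\rho$ for the disc of radius $\rho\in(0,\infty]$ about $0$, $\B^2$ for the open unit ball of $\C^2$, and $\widehat K$ for the polynomial hull of $K$.

A \emph{tolerance} is a positive continuous function on the parameter space. We use the following constantly. Suppose that every point of $B$ has a neighborhood $N$ and a number $h_N>0$ such that some requirement holds for all $r\in N$ and $0<h\le h_N$. Then a partition of unity gives a tolerance $h_0$ such that the requirement holds for all $r$ and $0<h\le h_0(r)$.

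A \emph{compact family} is a closed set $K\subset B\times\C^m$ whose fibers, possibly empty, are bounded locally uniformly in $r$ (these are the proper families of \cite{F2,DK}). An open set containing $\{r_0\}\times K_{r_0}$ then contains $\{r\}\times K_r$ for $r$ near $r_0$. Finite unions and continuous fiber preserving images of compact families are compact families.

Until Section \ref{sec:counter}, $\Omega$ is as in Theorem \ref{thm:main}. Using a product metric on $B\times\PP^1$, set
$$
M^s:=\{(r,z):\dist\big((r,z),(B\times\PP^1)\setminus\Omega\big)\ge e^{-s}\},\qquad s\ge0 .
$$
These are compact families in $\Omega$. They increase with $s$, their interiors cover $\Omega$, and together they form a compact family over $B\times[0,\infty)$.

Put $E_r:=\PP^1\setminus\Omega_r$. Let $r_0\in B_n$, and number the components $E_{r_0,1},\dots,E_{r_0,n}$ of $E_{r_0}$ so that $\infty\in E_{r_0,1}$. They have arbitrarily small neighborhoods $D_1,\dots,D_n$ which are smoothly bounded Jordan domains with disjoint closures. For $r$ near $r_0$ we have $E_r\subset\bigcup_jD_j$ by (a), and each $D_j$ meets $E_r$ by (b). Hence
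$$
B_{>n}:=\bigcup_{k>n}B_k\quad\text{is open for every } n\ge0 .
$$
If moreover $r\in B_n$, then $D_j$ contains exactly one component $E_{r,j}$ of $E_r$. The simply connected domains $U_{r,j}:=\PP^1\setminus E_{r,j}$ form a continuous family for $r\in B_n$ near $r_0$. For $j\ge2$ this numbering is only local.

\begin{df}
A holomorphic map $G=(\phi,v)\colon D\to\C^2$ on a plane domain is \emph{admissible} if $\phi$ is injective and $\widehat{G(M)}\subset G(D)$ for every compact $M\subset D$.
\end{df}

The next lemma is proved by a classical duality argument, in the tradition of Wermer \cite{We}.

\begin{lem}\label{lem:period}
Let $D\subset\C$ be finitely connected, and let $v\in\mathcal O(D)$ be such that $v\,dz$ has nonzero period around each component of $\PP^1\setminus D$ not containing $\infty$. Then $z\mapsto(z,v(z))$ is admissible.
\end{lem}

\begin{proof}
We claim that the polynomials in $z$ and $v$ are dense in $\mathcal O(D)$. Let $\nu$ be a compactly supported measure on $D$ annihilating them. Choose neighborhoods $D_j$ of the complementary components as above, disjoint from $\supp\nu$. The functions
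$$
\nu_m(a):=\int\frac{v(z)^m}{z-a}\,d\nu(z),\qquad m\ge0,
$$
are holomorphic on $\bigcup_jD_j$. Expanding at $\infty$ we see that they vanish on $D_1$. The function
$$
a\longmapsto\int\frac{v(z)^m-v(a)^m}{z-a}\,d\nu(z)
$$
is holomorphic on $D$ and vanishes on $D\cap D_1$, hence everywhere. Thus $\nu_m=v^m\nu_0$ on $D\cap D_j$ for all $j$ and $m$.

Suppose that $\nu_0\not\equiv0$ on $D_j$ for some $j\ge2$. Then $\nu_1/\nu_0$ extends $v$ meromorphically to $D_j$. The extension has no poles, because $(\nu_1/\nu_0)^m\nu_0=\nu_m$ is holomorphic for every $m$. This contradicts the assumption on the periods. So $\nu_0=0$ on every $D_j$, and $\nu$ annihilates $\mathcal O(D)$ by Runge's theorem. The claim follows from the Hahn--Banach theorem.

A point $q$ in the hull of the graph over a compact set defines a continuous character of this dense subalgebra, hence of $\mathcal O(D)$. Such a character is evaluation at some $a\in D$, so $q=(a,v(a))$.
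\end{proof}

\begin{lem}\label{lem:graph}
There is a continuous family $u_r\in\mathcal O(\Omega_r)$, $r\in B$, such that $\frac1{2\pi i}u_r\,dz$ has positive period around each component of $E_r$ not containing $\infty$.
\end{lem}

\begin{proof}
Let $\{O_m\}_{m\ge1}$ be a base of the topology of $\PP^1$, and let $N_m$ be the open set of those $r$ for which $O_m$ meets $\partial\Omega_r$. To $r\in N_m$ assign the set of probability measures on $\overline{O_m\cap\partial\Omega_r}$. This set is nonempty, convex and weakly compact. It is lower semicontinuous in $r$, by (b) and the density of finitely supported measures. The space of probability measures on $\PP^1$ embeds affinely in $\ell^2$. Michael's theorem \cite{M} states that a lower semicontinuous map from a paracompact space to the nonempty closed convex subsets of a Banach space has a continuous selection; let $\mu_{m,r}$ be one.

Choose continuous functions $\chi_m\colon B\to[0,1]$ which are positive exactly on $N_m$, and put $\mu_r:=\sum_m2^{-m}\chi_m(r)\mu_{m,r}$. This measure is weakly continuous in $r$, is carried by $E_r$, and gives positive mass to each of the finitely many components of $E_r$. Set
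$$
u_r(z):=\int\frac{d\mu_r(a)}{z-a},
$$
the kernel being $0$ at $a=\infty$. The periods in question are the masses of the components.
\end{proof}

We fix $u$ and put
$$
G_r(z):=(z,u_r(z)),\qquad (r,z)\in\Omega .
$$
Where the connectivity is constant, $G$ can be deformed to a rational model.

\begin{prop}\label{prop:model}
Let $A\subset B_n$. There is a continuous family of admissible maps $G^t_r\colon\Omega_r\to\C^2$, $(r,t)\in A\times[0,1]$, with $G^0_r=G_r$ and $G^1_r=(\phi_r,R_r\circ\phi_r)$, where
$$
\phi_r(\Omega_r)=\PP^1\setminus\bigcup_{j=1}^n\gamma_{r,j}([0,\ell_{r,j}]),\qquad
R_r(x)=\sum_{j=2}^n\frac{\gamma_{r,j}'(0)}{x-\gamma_{r,j}(0)} .
$$
The union is disjoint, and the pairs $(\gamma_{r,j},\ell_{r,j})$ are indexed by the components of $E_r$. In the local numbering near any $r_0\in A$, the numbers $\ell_{r,j}\ge0$ are continuous in $r$, the $\gamma_{r,j}$ form a continuous family of injective holomorphic maps from a fixed neighborhood of $[0,\ell_{r_0,j}]$ in $\C$ to $\PP^1$, and $\gamma_{r,1}(\tau)=1/\tau+O(1)$ at $\tau=0$.
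\end{prop}

\begin{proof}
\emph{Step 1: one component.} Let $m$ be a M\"obius map with $0\in m(U_{r,j})$. There are a unique $\rho\in(0,\infty]$ and a unique conformal map $f\colon\triangle_\rho\to m(U_{r,j})$ with $f(0)=0$, $f'(0)=1$. By the kernel theorem \cite[\S1.4]{P}, $\rho$, $f$ and $f^{-1}$ depend continuously on $(r,m)$. This remains true where $\rho=\infty$: the normalized univalent functions $f^{-1}$ form a normal family, and any limit is univalent on a once punctured sphere, hence is the normalized M\"obius map.

We need a continuous function $p$ on $A$ with $p(r)\in U_{r,1}$. For $a,b\in U_{r,1}$ take $m(z)=z-a$ and set $[a,b]_s:=a+f(sf^{-1}(b-a))$, $0\le s\le1$. This is a path from $a$ to $b$ in $U_{r,1}$, continuous in all the data. Choose points $p_i\in\C$ and continuous functions $\chi_i\colon A\to[0,1]$ with locally finite supports, indexed by a totally ordered set, such that $p_i\in U_{r,1}$ for $r\in\supp\chi_i$ and the interiors of the sets $\{\chi_i=1\}$ cover $A$. Given $r$, start from any $a\in U_{r,1}$ and replace $a$ by $[a,p_i]_{\chi_i(r)}$, successively for those $i$ with $\chi_i(r)>0$. The outcome $p(r)$ is independent of the starting point and continuous in $r$.

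Now use $m(z)=z-p(r)$ for $j=1$ and $m(z)=1/z$ for $j\ge2$, and call the radius $\rho_{r,j}$. Write $\zeta=f^{-1}(m(z))$. Let $g^t_{r,j}\colon U_{r,j}\to\PP^1$, $0\le t\le1$, be the path of injective holomorphic maps which runs through
$$
\frac{f(s\zeta)}{s}\quad(s\text{ from }1\text{ to }0),\qquad\text{then}\qquad
\frac{\zeta}{(1+s\zeta/\rho_{r,j})^2}\quad(s\text{ from }0\text{ to }1).
$$
It starts at $m$, and $g^1_{r,j}$ maps onto $\PP^1\setminus[\rho_{r,j}/4,+\infty]$. Note that $g^t_{r,1}$ omits $\infty$, and that $g^t_{r,j}(\infty)=0$ for $j\ge2$.

\medskip
\emph{Step 2: all components at once.} Consider the Jordan domains
$$
D^t_{r,j}:=\PP^1\setminus g^t_{r,j}(\PP^1\setminus D_j).
$$
Glue each of them to $\Omega_r$ by the map $g^t_{r,j}\colon D_j\setminus E_{r,j}\to D^t_{r,j}$. The result is a compact Riemann surface $\Sigma^t_r$ of genus zero, which does not depend on the choice or numbering of the $D_j$. A biholomorphism $\Sigma^t_r\to\PP^1$ consists of injective maps $\phi^t_r$ on $\Omega_r$ and $h^t_{r,j}$ on $D^t_{r,j}$ with
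\begin{equation}\label{eq:glue}
\phi^t_r=h^t_{r,j}\circ g^t_{r,j}\quad\text{on }D_j\setminus E_{r,j}.
\end{equation}
We make it unique by requiring $h^t_{r,1}(\zeta)=\zeta+p(r)+O(1/\zeta)$ at $\infty$. Then $\phi^0_r=\id$, and $\phi^t_r$ and $h^t_{r,j}$, $j\ge2$, omit $\infty$.

To prove continuity, let $(r_i,t_i)\to(r,t)$. Normalize the biholomorphisms instead by asking that three given points outside $\bigcup_j\overline{D_j}$ be fixed. Injective holomorphic maps omitting two given values form a normal family, so along a subsequence all the maps converge. The limit on $\Omega_r$ fixes three points and hence is injective. By \eqref{eq:glue} the other limits are nonconstant, hence injective, and all the limits together define a locally injective holomorphic map $\Sigma^t_r\to\PP^1$. This is the unique biholomorphism fixing the three points, so the whole sequence converges. The M\"obius map which restores the first normalization depends continuously on the $2$--jet of $h^t_{r,1}$ at $\infty$. This proves continuity.

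Put $\gamma^t_{r,j}(\tau):=h^t_{r,j}(1/\tau)$ and
$$
\phi_r:=\phi^1_r,\qquad\gamma_{r,j}:=\gamma^1_{r,j},\qquad\ell_{r,j}:=4/\rho_{r,j}.
$$
These have the stated properties.

\medskip
\emph{Step 3: the second coordinate.} For $j\ge2$ the function $\gamma^t_{r,j}$ is finite and univalent on a Jordan domain in $\C$, and $\gamma^0_{r,j}=\id$. Its derivative therefore has a unique logarithm which is continuous in $(t,\tau)$ and vanishes for $t=0$, and this logarithm is continuous in $r$. Thus $\gamma_{r,j}'(0)=e^{\lambda_{r,j}}$, where $\lambda_{r,j}$ is continuous and is attached to the component $E_{r,j}$. With $a_j:=\gamma_{r,j}(0)$, let $G^t$ be the concatenation of the three paths
$$
\Big(\phi^t,\frac{u}{(\phi^t)'}\Big),\qquad
\Big(\phi,\ (1-t)\frac{u}{\phi'}+t\sum_{j\ge2}\frac1{\phi-a_j}\Big),\qquad
\Big(\phi,\ \sum_{j\ge2}\frac{e^{t\lambda_{j}}}{\phi-a_j}\Big).
$$
Let $\pi_j>0$ be the period of $\frac1{2\pi i}u\,dz$ over $\partial D_j$, $j\ge2$. Along the three paths, the pullback of $\frac1{2\pi i}y\,dx$ has the periods $\pi_j$, $(1-t)\pi_j+t$ and $e^{t\lambda_j}$ over $\partial D_j$. None of them vanishes. So the maps are admissible by Lemma \ref{lem:period}, applied on the image of the first coordinate.
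\end{proof}

Let $C_r\subset\C^2$ be the graph of $R_r$, a closed algebraic curve. Put $\sigma_{r,j}:=(\gamma_{r,j},R_r\circ\gamma_{r,j})$ and
$$
S_r:=C_r\setminus G^1_r(\Omega_r)=\bigcup_{j=1}^n\{\sigma_{r,j}(\tau):0<\tau\le\ell_{r,j}\}.
$$
This is a closed set, to which a component with $\ell_{r,j}=0$ contributes nothing. By the choice of the residues,
\begin{equation}\label{eq:tails}
\sigma_{r,1}(\tau)=(1/\tau,0)+O(1),\qquad\sigma_{r,j}(\tau)=(0,1/\tau)+O(1)\quad(j\ge2)
\end{equation}
for $0<\tau\le\ell_{r,j}$, locally uniformly in $r$. Part (i) of the next lemma is a known type of statement, cf.\ \cite{W2}.

\begin{lem}\label{lem:hull}
Let $r\in A$.
\begin{enumerate}[label=(\roman*)]
\item If $L\subset\C^2\setminus S_r$ is compact and polynomially convex and $M\subset\Omega_r$ is compact, then the hull of $L\cup G^1_r(M)$ does not meet $S_r$.
\item If $r_i\to r$ in $A$, $z_i\in\Omega_{r_i}$ and $G^1_{r_i}(z_i)\to q\in\C^2\setminus S_r$, then $z_i$ converges to a point of $\Omega_r$.
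\end{enumerate}
\end{lem}

\begin{proof}
(i) Enlarge $M$ so that $L\cap C_r\subset G^1_r(M)$, and set $X:=L\cup G^1_r(M)$. For $q\notin L\cup C_r$ choose polynomials $P_1,P_2$ equal to $1$ at $q$, with $P_1=0$ on $C_r$ and $|P_2|<1$ on $L$. The products $P_1P_2^m$ show that $q\notin\widehat X$. So $\widehat X\setminus X\subset C_r$, and the boundary of this set relative to $\widehat X$ lies in $X\cap C_r=G^1_r(M)$. By Rossi's local maximum principle \cite{R}, the modulus of a polynomial on $\widehat X\setminus X$ is bounded by its maximum on that boundary. Hence $\widehat X\setminus X\subset\widehat{G^1_r(M)}\subset G^1_r(\Omega_r)$.

(ii) The map $(r,x)\mapsto R_r(x)\in\PP^1$ is continuous, so $q\in C_r$, and thus $q=G^1_r(z)$ for some $z\in\Omega_r$. By Hurwitz's theorem $\phi_{r_i}$ takes the value $\phi_{r_i}(z_i)$ at points tending to $z$. By injectivity these points are the $z_i$.
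\end{proof}

\section{Carleman approximation of vector fields}\label{sec:carleman}

The result of this section is Theorem \ref{thm:carleman}. It provides a vector field which moves $S_r$ along itself, vanishes near a given compact set, and is a uniform limit of sums of complete fields on a neighborhood of fixed width. Its proof uses two lemmata, which are postponed to Section \ref{sec:lemmata}.

\subsection{The setup}
For an open set $O\subset\C^2$, let $\V(O)$ be the closure, in the supremum norm $\|\cdot\|_O$, of the space of finite sums of complete holomorphic vector fields on $\C^2$, each summand being bounded on $O$. For a holomorphic function $H(x,y)$ we write $X_H:=(\partial_yH,-\partial_xH)$. Let $A$, $\sigma_{r,j}$ and $S_r$ be as in Section \ref{sec:setup}.

\begin{thm}\label{thm:carleman}
Let $r_0\in A$, and let $K_0\subset\C^2$ be compact with $\widehat{K_0}\cap S_{r_0}=\emptyset$. There are a neighborhood $N$ of $r_0$ in $A$, an open set $O\subset\C^2$, a number $\delta>0$ and a continuous map $N\ni r\mapsto V_r\in\V(O)$ such that for all $r\in N$:
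\begin{enumerate}[label=(\roman*)]
\item $(K_0\cup S_r)+\delta\B^2\subset O$,
\item $V_r=0$ on $K_0+\delta\B^2$, and
\item $V_r(\sigma_{r,j}(\tau))=-\tau^2\sigma_{r,j}'(\tau)$ for all $j$ and $0<\tau\le\ell_{r,j}$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:carleman}}
By \eqref{eq:tails} there are a neighborhood $N$ of $r_0$ and $c>0$ such that, for $r\in N$,
$$
(K_0\cup S_r)+\B^2\subset Q:=\Pi\times\Pi,\qquad
\Pi:=\{\zeta\in\C:\operatorname{Re}\zeta\ge-c,\ |\operatorname{Im}\zeta|\le c\}.
$$
For $d>c$ consider the biholomorphism
$$
\iota\colon(\PP^1\setminus\{-d\})^2\to\C^2,\qquad
\iota(x,y):=\Big(\frac{x}{1+x/d},\frac{y}{1+y/d}\Big).
$$
The sets $\Gamma_j:=\sigma_{r_0,j}([0,\ell_{r_0,j}])$ are pairwise disjoint smooth compact arcs or points in its domain. By Lemma \ref{lem:chart} we may fix $d$ and a compact neighborhood $K_1\subset\C^2$ of $K_0$ in the domain of $\iota$, disjoint from the $\Gamma_j$, such that $\iota(Z)$ is polynomially convex, where $Z:=K_1\cup\bigcup_j\Gamma_j$.

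Define $v_{r,j}$ near $\gamma_{r_0,j}([0,\ell_{r_0,j}])\subset\PP^1$ by
$$
v_{r,j}(\gamma_{r,j}(\tau))=-\tau^2\gamma_{r,j}'(\tau).
$$
The function $v_{r,1}$ is holomorphic also at $\infty$, and for $j\ge2$ the function $v_{r,j}$ has a double zero at the simple pole $\gamma_{r,j}(0)$ of $R_r$. Set
$$
H_r(x,y):=
\begin{cases}
0&\text{near }K_1,\\[1mm]
v_{r,1}(x)\,(y-R_r(x))&\text{near }\Gamma_1,\\[1mm]
v_{r,j}(x)\Big(R_r(x)+d-\dfrac{(R_r(x)+d)^2}{y+d}\Big)&\text{near }\Gamma_j,\ j\ge2 .
\end{cases}
$$
After shrinking $N$, this is a continuous family of holomorphic functions on a fixed neighborhood of $Z$ in $(\PP^1\setminus\{-d\})^2$, the points at infinity included. On $C_r$ near $\Gamma_j$ we have $H_r=0$ and $\partial_yH_r=v_{r,j}$. Hence $X_{H_r}=v_{r,j}\cdot(1,R_r')$ there, and $V_r:=X_{H_r}$ satisfies (iii).

Choose a compact neighborhood $P$ of $Z$, inside the domain of the $H_r$, such that $\iota(P)$ is polynomially convex. Shrink $N$ so that $Y:=K_0\cup\bigcup_{r\in N}S_r$ is relatively compact in the interior of $P$. Since $\iota$ is Lipschitz on $Q$, for small $\delta>0$ we have
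$$
Y+2\delta\B^2\subset P\cap Q\qquad\text{and}\qquad K_0+\delta\B^2\subset K_1 .
$$
With $O:=Y+\delta\B^2$ we get (i) and (ii). By the Cauchy estimates, $V_r$ is bounded on $O$ and is continuous in $r$ for the norm $\|\cdot\|_O$.

It remains to see that $V_r\in\V(O)$. By the Oka--Weil theorem $H_r$ is a uniform limit on $P$ of polynomials in the components of $\iota$. By Lemma \ref{lem:exp} it is then a uniform limit on $P\cap Q$ of linear combinations of the functions $e^{-\alpha x-\beta y}$, $\alpha,\beta\ge0$. By the Cauchy estimates, $V_r$ is a uniform limit on $O$ of linear combinations of the fields
$$
X_{e^{-\alpha x-\beta y}}=e^{-\alpha x-\beta y}\,(-\beta,\alpha).
$$
These are bounded on $Q$. They are complete, because $\alpha x+\beta y$ is constant in the direction $(-\beta,\alpha)$.\qed

\subsection{Two lemmata}\label{sec:lemmata}
We keep the notation above. A change of chart which makes an unbounded set compact and polynomially convex was used, in projective space, by Forstneri\v c--Wold \cite{FW2}.

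\begin{lem}\label{lem:chart}
For large $d$ there is a compact neighborhood $K_1\subset(\C\setminus\{-d\})^2$ of $K_0$, disjoint from $\bigcup_j\Gamma_j$, such that $\iota(K_1\cup\bigcup_j\Gamma_j)$ is polynomially convex.
\end{lem}

\begin{proof}
Let $K'\subset\C^2\setminus S_{r_0}$ be a compact polynomially convex neighborhood of $\widehat{K_0}$. As $d\to\infty$, both $\iota$ and $\iota^{-1}$ tend to the identity locally uniformly on $\C^2$. So for large $d$ the set $K_1:=\iota^{-1}(K')$ is a compact neighborhood of $K_0$ in $\C^2\setminus S_{r_0}$. The set in the statement is then the union of $K'$ and finitely many pairwise disjoint smooth arcs and points which do not meet $K'$. Such a union is polynomially convex by Stolzenberg's theorem \cite{S}.
\end{proof}

\begin{lem}\label{lem:exp}
Every polynomial in the components of $\iota$ is a uniform limit on $Q$ of linear combinations of the functions $e^{-\alpha x-\beta y}$, $\alpha,\beta\ge0$.
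\end{lem}

\begin{proof}
These combinations form an algebra of bounded functions on $Q$, so it suffices to approximate $\zeta/(1+\zeta/d)$ on $\Pi$ by polynomials in $w=e^{-\zeta/c}$. The map $\zeta\mapsto w$ is a homeomorphism of $\Pi\cup\{\infty\}$ onto the closed sector $\{|w|\le e,\ |\arg w|\le1\}$, conformal in the interior. Our function is continuous on $\Pi\cup\{\infty\}$ and holomorphic in the interior, so Mergelyan's theorem applies.
\end{proof}

\section{Anders\'en--Lempert Theory}\label{sec:AL}

In this section $A\subset B$ is closed. An \emph{isotopy of automorphisms} is a continuous family $\Phi_{r,t}$ of automorphisms of $\C^2$, defined for all $(r,t)\in B\times[0,1]$, with $\Phi_{r,0}=\id$. In the next two propositions the data are given only over $A$, while the automorphisms are defined over all of $B$.

\begin{prop}\label{prop:push}
Assume that $A\subset B_n$. Let $K,L\subset A\times\C^2$ be compact families with $\widehat{K_r}\cap S_r=\emptyset$ for all $r\in A$, and let $\epsilon$ be a tolerance. There is an isotopy of automorphisms $\Phi$ such that for $r\in A$
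$$
|\Phi_{r,t}-\id|<\epsilon(r)\ \text{ on }K_r\quad(0\le t\le1),\qquad\Phi_{r,1}(S_r)\cap L_r=\emptyset .
$$
\end{prop}

\begin{prop}\label{prop:follow}
Let $F^t_r\colon\Omega_r\to\C^2$, $(r,t)\in A\times[0,1]$, be a continuous family of admissible maps, let $M\subset\Omega|_A$ be a compact family, and let $\epsilon$ be a tolerance. There is an isotopy of automorphisms $\Phi$ such that
$$
|\Phi_{r,t}\circ F^0_r-F^t_r|<\epsilon(r)\ \text{ on }M_r,\qquad(r,t)\in A\times[0,1].
$$
\end{prop}

Both follow from a version of the method of Anders\'en--Lempert \cite{AL} and Forstneri\v c--Rosay \cite{FR} which allows unbounded sets of trajectories. For earlier parametric versions see \cite{K} and \cite[Chapter 4]{F1}.

\begin{lem}\label{lem:flow}
For each $r\in A$ let $\mathcal P_r$ be a set of $C^1$ paths $[0,1]\to\C^2$. Assume that every point of $A\times[0,1]$ has a neighborhood $N$ in $A\times[0,1]$ for which there are an open set $O\subset\C^2$, a number $\delta>0$ and a continuous map $V\colon N\to\V(O)$ with
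\begin{equation}\label{eq:star}
p(t)+\delta\B^2\subset O,\qquad\dot p(t)=V_{r,t}(p(t))\qquad\text{for }(r,t)\in N,\ p\in\mathcal P_r .
\end{equation}
Then for every tolerance $\epsilon$ there is an isotopy of automorphisms $\Phi$ with
$$
|\Phi_{r,t}(p(0))-p(t)|<\epsilon(r)\qquad\text{for }(r,t)\in A\times[0,1],\ p\in\mathcal P_r .
$$
\end{lem}

\begin{proof}
By compactness of $[0,1]$ there is a tolerance $\delta(r)$ such that the local data can be chosen with $p(t)+\delta(r)\B^2\subset O$ and $\|V_{r,t}\|_O<1/\delta(r)$ throughout $N$. Put $\kappa:=2/\delta^2$, and let $\eta$ be a tolerance with
$$
3\eta e^{\kappa}<\min\{\epsilon,\delta/2\}.
$$

For each $(r_0,t_0)\in A\times[0,1]$ approximate $V_{r_0,t_0}$ by a finite sum $W$ of complete fields which are bounded on $O$. We do this so closely that $\|W-V_{r,t}\|_O<\eta(r)$ and $\|W\|_O<1/\delta(r)$ for $(r,t)$ near $(r_0,t_0)$. Patch these fields by a locally finite partition of unity on $B\times[0,1]$, using the zero field on $(B\setminus A)\times[0,1]$. We obtain
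$$
W_{r,t}=\sum_m\lambda_m(r,t)W_m ,
$$
where each $W_m$ is a fixed complete field and each $\lambda_m\colon B\times[0,1]\to[0,1]$ is continuous. Locally in $r$, only finitely many $\lambda_m$ are nonzero. For $r\in A$ and $p\in\mathcal P_r$ we have
\begin{equation}\label{eq:W1}
|W_{r,t}(p(t))-\dot p(t)|<\eta(r).
\end{equation}
On the ball $p(t)+\delta(r)\B^2$ we have $|W_{r,t}|\le1/\delta(r)$, so the Schwarz lemma gives
\begin{equation}\label{eq:W2}
|W_{r,t}(q)-W_{r,t}(p(t))|\le\kappa(r)\,|q-p(t)|
\end{equation}
there. Whenever $\lambda_m(r,t)\neq0$, the field $W_m$ is bounded on this ball by a constant depending only on $m$.

Order the indices totally, and let $\mathcal E_{r,t,h}$ be the composition, in this order, of the flows of the $W_m$ for the times $h\lambda_m(r,t)$. By the bounds on the $W_m$ and the Cauchy estimates,
$$
\mathcal E_{r,t,h}(q)=q+hW_{r,t}(q)+O(h^2)\qquad\text{for }|q-p(t)|\le\delta(r)/2,
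$$
uniformly in $t,p,q$ and locally uniformly in $r\in A$.

Given $r_0\in A$, cover $\{r_0\}\times[0,1]$ by finitely many neighborhoods $N$ on which $V$ oscillates by less than $\eta(r)/2$. Since $|\dot p|\le1/\delta$ and $V_{r,t}$ also satisfies \eqref{eq:W2}, we get
$$
|\dot p(t')-\dot p(t)|\le\eta/2+\kappa|t'-t|/\delta
$$
for $r$ near $r_0$, small $|t'-t|$ and all $p\in\mathcal P_r$. Combining these estimates with \eqref{eq:W1} and \eqref{eq:W2}, we find a tolerance $h_0$ such that
\begin{equation}\label{eq:step}
|\mathcal E_{r,t,h}(q)-p(t+h)|\le(1+\kappa h)\,|q-p(t)|+3\eta h
\end{equation}
whenever $r\in A$, $p\in\mathcal P_r$, $0\le h\le\min\{h_0(r),1-t\}$ and $|q-p(t)|\le\delta(r)/2$.

For $(r,t)\in B\times[0,1]$ put $t_k:=\min\{kh_0(r),t\}$, and let $\Phi_{r,t}$ be obtained by applying $\mathcal E_{r,t_k,t_{k+1}-t_k}$ successively for $k=0,1,\dots$. Locally in $r$, only finitely many of these maps differ from the identity, so $\Phi$ is an isotopy of automorphisms. By \eqref{eq:step} and induction, the image of $p(0)$ after $k$ steps is within $3\eta t_ke^{\kappa t_k}$ of $p(t_k)$. This is less than $\delta/2$, so the induction continues, and it is less than $\epsilon$.
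\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:push}]
We may assume that $\epsilon\le1$. By \eqref{eq:tails} there is a positive continuous function $T$ such that $\dist(\sigma_{r,j}(\tau),L_r)>1$ for $0<\tau\le\min\{\ell_{r,j},1/T(r)\}$. Let $\mathcal P_r$ consist of the constant paths in $K_r$ and of the paths
$$
t\longmapsto\sigma_{r,j}(\theta(t)),\qquad\theta(t)=\frac{\tau}{1+tT(r)\tau},\qquad0<\tau\le\ell_{r,j}.
$$
The latter start at all the points of $S_r$, and end at distance more than $1$ from $L_r$. Given $r_0$, apply Theorem \ref{thm:carleman} with $K_0=K_{r_0}$. For $r$ near $r_0$ we have $K_r\subset K_0+\frac\delta2\B^2$. Since $\dot\theta=-T\theta^2$, condition \eqref{eq:star} holds with the field $T(r)V_r$ and the radius $\delta/2$. Lemma \ref{lem:flow} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:follow}]
Every polynomial vector field on $\C^2$ is a finite sum of complete fields, namely shears and overshears \cite{AL}. So by the Oka--Weil theorem, a field holomorphic near a compact polynomially convex set $P$ belongs to $\V(\Int P)$.

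Fix $(r_0,t_0)$ and write $F^{t_0}_{r_0}=(\phi,v)$. By admissibility, $F^{t_0}_{r_0}(M_{r_0})$ has a compact polynomially convex neighborhood $P\subset\phi(\Omega_{r_0})\times\C$. Choose open sets $U'\Subset U\Subset\Omega_{r_0}$ with $P\subset\phi(U')\times\C$. There are $\eta,\delta>0$ and a neighborhood $M'\subset U'$ of $M_{r_0}$ such that every holomorphic map $\widetilde F=(\tilde\phi,\tilde v)$ which is $\eta$--close to $F^{t_0}_{r_0}$ on $U$ satisfies
$$
\tilde\phi|_{U'}\text{ is injective},\qquad P\subset\tilde\phi(U')\times\C,\qquad\widetilde F(M')+\delta\B^2\subset P .
$$

We now smooth the family in $t$. Put $F^t:=F^0$ for $t<0$ and
$$
\widetilde F^t_r=(\tilde\phi^t_r,\tilde v^t_r):=\frac1{h(r)}\int_{t-h(r)}^tF^s_r\,ds ,
$$
where $h$ is a tolerance. Then $\widetilde F^0=F^0$, and $\partial_t\widetilde F^t_r$ is a continuous family. By compactness of $[0,1]$ we can take $h$ so small that $|\widetilde F^t-F^t|<\epsilon/2$ on $M$ and the following holds. Every point of $A\times[0,1]$ has a neighborhood $N$ on which, for one choice of $(r_0,t_0)$ and the associated data, $\overline U\subset\Omega_r$, $M_r\subset M'$, and $\widetilde F^t_r$ is $\eta$--close to $F^{t_0}_{r_0}$ on $U$. For $(r,t)\in N$ the field
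$$
V_{r,t}(x,y):=(\partial_t\widetilde F^t_r)\big((\tilde\phi^t_r|_{U'})^{-1}(x)\big)
$$
is holomorphic near $P$, and it is continuous in $(r,t)$ for the supremum norm on $P$. Thus the paths $t\mapsto\widetilde F^t_r(z)$, $z\in M_r$, satisfy \eqref{eq:star} with $O=\Int P$. Apply Lemma \ref{lem:flow} with the tolerance $\epsilon/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The following proposition makes the embeddings proper over a closed set of constant connectivity. Off that set they remain images of $G$ under automorphisms, so the proposition can be applied there again.

\begin{prop}\label{prop:stratum}
Let $A\subset B_n$ be closed in $B$. Let $\Theta_r$, $r\in B$, be a continuous family of automorphisms of $\C^2$, let $M\subset\Omega$ be a compact family, and let $\epsilon\le1$ be a tolerance. There is a continuous family of holomorphic maps $F\colon\Omega\to\C^2$ such that
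\begin{enumerate}[label=(\roman*)]
\item $|F-\Theta\circ G|<\epsilon$ on $M$,
\item $F_r$ is an injective immersion for $r\in A$, and $(r,z)\mapsto(r,F_r(z))$ is proper from $\Omega|_A$ to $A\times\C^2$, and
\item over $B\setminus A$ we have $F=\Theta'\circ G$ for a continuous family of automorphisms $\Theta'_r$, $r\in B\setminus A$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $A\neq\emptyset$. Replace $M^s$ by $M\cup M^s$, and let $G^t$ be given by Proposition \ref{prop:model}. We first construct a continuous family of automorphisms $\Theta_s=\Theta_{r,s}$, $(r,s)\in B\times[0,\infty)$, and a continuous function $t\colon[0,\infty)\to[0,1]$, with $\Theta_0=\Theta$, $t(0)=0$ and $t(s)=1$ for $s\ge1$, such that for all integers $k\ge0$
\begin{equation}\label{eq:cauchy}
|\Theta_s\circ G^{t(s)}-\Theta_k\circ G^{t(k)}|<2^{-k-2}\epsilon\quad\text{on }M^k|_A,\qquad k\le s\le k+1 .
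\end{equation}
Each time we invoke Section \ref{sec:AL}, the tolerance is chosen so small that the stated estimate holds after composition with the automorphisms already constructed.

\medskip
\emph{Step 1: passing to the rational model.} Apply Proposition \ref{prop:follow} with the parameter $(r,t)\in B\times[0,1]$, the closed subset $A\times[0,1]$, and the paths $a\mapsto G^{(1-a)t}_r$, $0\le a\le1$. We get automorphisms $\Phi_{t,a}$ with $\Phi_{t,0}=\id$ and
$$
|\Theta\circ\Phi_{t,a}\circ G^t-\Theta\circ G^{(1-a)t}|<\epsilon/4\quad\text{on }M^0|_A .
$$
As $s$ runs through $[0,1]$, let $(t(s),a(s))$ go along two sides of the unit square, from $(0,0)$ to $(0,1)$ and then to $(1,1)$. On this path $(1-a)t=0$. So $\Theta_s:=\Theta\circ\Phi_{t(s),a(s)}$ satisfies \eqref{eq:cauchy} for $k=0$.

\medskip
\emph{Step 2: pushing out the boundary.} This is the push--out method \cite[\S4.4]{F1} with parameters. Put $L^1:=\emptyset$. Suppose that $\Theta_s$ is defined for $s\le k$, where $k\ge1$, and that $L^k\subset A\times\C^2$ is a compact family whose fibers are polynomially convex and disjoint from $S_r$. Set
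$$
K^k:=L^k\cup G^1(M^k|_A).
$$
Choose a continuous function $T_{k+1}\ge k+1$ with $\Theta_k(K^k)\subset(T_{k+1}-1)\B^2$. By Lemma \ref{lem:hull}(i), Proposition \ref{prop:push} applies to $K^k$ and $\Theta_k^{-1}(T_{k+1}\overline{\B^2})|_A$. It gives an isotopy $\Phi_a$ such that $\Theta_{k+a}:=\Theta_k\circ\Phi_a$, $0\le a\le1$, satisfies
$$
|\Theta_{k+a}-\Theta_k|<2^{-k-2}\epsilon\ \text{ on }K^k,\qquad
\Theta_{k+1}(S_r)\cap T_{k+1}\overline{\B^2}=\emptyset\quad(r\in A).
$$
Put $L^{k+1}:=\Theta_{k+1}^{-1}(T_{k+1}\overline{\B^2})|_A$. Its fibers are polynomially convex, miss $S_r$, and contain $K^k_r$ in their interior. This completes the induction and proves \eqref{eq:cauchy}.

For $r\in A$ the maps $\Theta_{r,k}$ converge, on the domain $\bigcup_kL^k_r\supset G^1_r(\Omega_r)$, to a holomorphic map $\Psi_r$. For $k\ge2$ we have
$$
|\Psi_r\circ\Theta_{r,k}^{-1}-\id|\le1/8\quad\text{on }T_k(r)\overline{\B^2}.
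$$
By the Cauchy estimates the Jacobian of $\Psi_r$ is not identically zero. Being a limit of injective maps, $\Psi_r$ is therefore biholomorphic onto its image. By Brouwer's theorem, $\Psi_r(L^k_r)\supset(k-1)\overline{\B^2}$. Hence $\Psi_r\circ G^1_r$ is an injective immersion, and
$$
|\Psi_r(G^1_r(z))|\le k-1\quad\Longrightarrow\quad G^1_r(z)\in L^k_r .
$$
Suppose that $r_i\to r$ in $A$, $z_i\in\Omega_{r_i}$, and $\Psi_{r_i}(G^1_{r_i}(z_i))$ is bounded. Then $G^1_{r_i}(z_i)\in L^k_{r_i}$ for some fixed $k$, so a subsequence converges to a point of $L^k_r\subset\C^2\setminus S_r$. By Lemma \ref{lem:hull}(ii) the corresponding $z_i$ converge to a point of $\Omega_r$. Thus (ii) holds for any continuous $F$ which equals $\Psi\circ G^1$ over $A$.

\medskip
\emph{Step 3: returning to $G$.} The maps $G^t$ exist only over $A$, so we replace them by images of $G$. Apply Proposition \ref{prop:follow} with the parameter $(r,s)\in B\times[0,\infty)$, the closed subset $A\times[0,\infty)$, the paths $t\mapsto G^t_r$, and the compact sets $M^s_r$. We get automorphisms $\Lambda_{s,t}$ with $\Lambda_{s,0}=\id$ such that $\widetilde\Theta_s:=\Theta_s\circ\Lambda_{s,t(s)}$ satisfies
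$$
|\widetilde\Theta_s\circ G-\Theta_s\circ G^{t(s)}|<2^{-s-3}\epsilon\quad\text{on }M^s|_A .
$$
Then $\widetilde\Theta_0=\Theta$, and $\widetilde\Theta_k\circ G\to\Psi\circ G^1$ on $\Omega|_A$. By \eqref{eq:cauchy}, for $r\in A$ and $k\ge0$ we have
\begin{equation}\label{eq:open}
|\widetilde\Theta_{r,s}\circ G_r-\widetilde\Theta_{r,k}\circ G_r|<2^{-k-1}\epsilon(r)\quad\text{on }M^k_r,\qquad k\le s\le k+1 .
\end{equation}

\medskip
\emph{Step 4: extending over $B$.} Inequality \eqref{eq:open} makes sense for every $r\in B$. The set $N_k$ of those $r$ for which it holds is open and contains $A$. Put $\chi_{-1}:=1$, and choose successively continuous functions $\chi_k\colon B\to[0,1]$, equal to $1$ near $A$, with
$$
\supp\chi_k\subset N_k\cap\{\chi_{k-1}=1\}\cap\{\dist(\cdot,A)<2^{-k}\}.
$$
Set $s_0:=0$, $s_k:=\chi_0+\dots+\chi_{k-1}$, and $F^k_r:=\widetilde\Theta_{r,s_k(r)}\circ G_r$. If $\chi_k(r)=0$, then $F^{k+1}_r=F^k_r$. Otherwise $r\in N_k$, $s_k(r)=k$ and $s_{k+1}(r)\in[k,k+1]$. In both cases $|F^{k+1}_r-F^k_r|<2^{-k-1}\epsilon(r)$ on $M^k_r$.

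Hence $F:=\lim_kF^k$ exists locally uniformly on $\Omega$ and satisfies (i). On $A$ we have $s_k=k$, so $F=\Psi\circ G^1$ there, and (ii) holds. On $B\setminus A$ the sum $\sum_k\chi_k$ is locally finite, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Xi^0:=G$. We construct continuous families of holomorphic maps $\Xi^n\colon\Omega\to\C^2$, $n\ge1$, such that
\begin{itemize}
\item $\Xi^n=\Xi^{n-1}$ over $B_1\cup\dots\cup B_{n-1}$, and $|\Xi^n-\Xi^{n-1}|<2^{-n}$ on $M^n$,
\item over $B_n$ the map $\Xi^n$ has property (ii) of Proposition \ref{prop:stratum}, and
\item over $B_{>n}$ we have $\Xi^n=\Theta^n\circ G$ for a continuous family of automorphisms $\Theta^n$.
\end{itemize}
The last condition holds for $n=0$ with $\Theta^0=\id$.

Suppose that $\Xi^{n-1}$ is given. The set $B':=B_{>n-1}$ is open in $B$, and $B_n$ is closed in $B'$. Let $\beta\colon B\to[0,1]$ be continuous and positive exactly on $B'$. Apply Proposition \ref{prop:stratum} over $B'$ with
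$$
A=B_n,\qquad\Theta=\Theta^{n-1},\qquad\epsilon=2^{-n}\beta,\qquad M_r=M_r^{\,n+1/\beta(r)} .
$$
Let $\Xi^n$ be the resulting map over $B'$, and let $\Xi^n:=\Xi^{n-1}$ over $B\setminus B'$. Only the continuity at points $(r_0,z_0)\in\Omega$ with $r_0\notin B'$ has to be checked. Such a point is interior to some $M^s$, and $\beta(r)\to0$ as $r\to r_0$. So all nearby points $(r,z)$ with $r\in B'$ lie in $M$, and there $|\Xi^n-\Xi^{n-1}|<\beta(r)$. This proves continuity and completes the induction.

The sequence $\Xi^n$ converges uniformly on each $M^s$, so its limit $\Xi$ is continuous on $\Omega$. Over $B_n$ we have $\Xi=\Xi^n$. Since $B=\bigcup_nB_n$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\omega:=e^{2\pi i/n}$, $\varrho(z):=\omega z$, and
$$
X:=\PP^1\setminus\bigcup_{k=1}^n\omega^k\cdot[1,2].
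$$
Let $\mathsf G=SU(2)/\{\pm1\}$ be the rotation group of $\PP^1$, and let $B:=\mathsf G/\langle\varrho\rangle$, a closed oriented $3$--manifold. Since $\varrho(X)=X$, the domains $\Omega_{[g]}:=g(X)$ form a well defined continuous family over $B$.

Suppose that $\Xi$ is a continuous family of injective holomorphic immersions of these domains into $\C^2$. The maps $F_g:=\Xi([g],g(\cdot))\colon X\to\C^2$, $g\in\mathsf G$, satisfy $F_{g\varrho}=F_g\circ\varrho$. Consider the two maps $\mathsf G\to\C^2\setminus\{0\}$ given by
$$
\alpha(g):=F_g'(0),\qquad\beta(g):=F_g(\infty)-F_g(0).
$$
As $z$ runs from $0$ to $\infty$ along the ray $\arg z=\pi/n$, which lies in $X$, the maps
$$
g\longmapsto(1+1/z)\,\big(F_g(z)-F_g(0)\big)
$$
form a homotopy from $\alpha$ to $\beta$ in $\C^2\setminus\{0\}\simeq S^3$. So $\deg\alpha=\deg\beta$. Since $\beta(g\varrho)=\beta(g)$, the map $\beta$ factors through the $n$--sheeted covering $\mathsf G\to B$. Hence $n$ divides $\deg\alpha$.

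On the other hand, $\alpha(g\varrho)=\omega\,\alpha(g)$. By a classical argument, any two maps $\mathsf G\to\C^2\setminus\{0\}$ with this symmetry have the same degree modulo $n$. Indeed, they are sections of one complex vector bundle of rank two over $B$, and may be assumed smooth. A generic homotopy between them has finitely many zeros in $B\times(0,1)$, all transverse. Each of these lifts to $n$ zeros of equal sign in $\mathsf G\times(0,1)$, and the signed count of the lifted zeros is the difference of the degrees.

If $\pm(a,b)$ is the first column of a matrix in $SU(2)$ representing $g$, then the first column for $g\varrho$ is $\pm e^{\pi i/n}(a,b)$. So $\alpha_0(g):=(a^2,b^2)$ has the same symmetry as $\alpha$. Its lift to $SU(2)=S^3$ has degree $4$, so $\deg\alpha_0=2$ for the induced orientation. It follows that $\deg\alpha\equiv2\pmod n$. Thus $n$ divides $2$, contrary to $n\ge3$.
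\end{proof}

\end{document}
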